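\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Blow up with bounded critical norm]
{Finite time blow up with bounded critical norm\\
for a Navier-Stokes like equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study the equation $\partial_tu=\Delta u+\sqrt{-\Delta}(u^2)$, for which
Montgomery-Smith proved blow up from large data with non-negative Fourier
transform. In every dimension, we obtain blow up from large multiples of any
non-zero real Schwartz function $w$ with $\int w^3\ge0$. In three dimensions we
find smooth, compactly supported data whose solution blows up although its
$L_3$ and $H^{1/2}$ norms stay bounded. Thus the regularity theorem of
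Escauriaza, Seregin and \v Sver\'ak is beyond the reach of the semigroup
method. We also find the exact level at which regularity is lost: the infimum
of $\sup_t\|u(t)\|_{L_3}$ over all solutions that blow up is $(2\pi^2)^{1/3}$.
\end{abstract}

\maketitle

This paper concerns a scalar model that Montgomery-Smith \cite{MS} introduced
under the name of the cheap Navier-Stokes equation. We prove blow up for it
without any positivity of the Fourier transform, and we show that in three
dimensions a solution can blow up while its critical norms remain bounded. As
in \cite{MS}, the aim is to learn which theorems about the Navier-Stokes
equation cannot be proved with a given set of tools.

The semigroup method treats the Navier-Stokes equation on $\R^n$,
\[
\partial_tu=\Delta u-P\dv(u\otimes u),
\]
where $P$ is the Leray projection, as a fixed point problem, and it uses only
size estimates for the bilinear term. A typical outcome is Kato's theorem
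\cite{K}, that data in $L_n$ have local solutions, which are global if the norm
is small. The same estimates hold for the {\em cheap Navier-Stokes equation}
\begin{equation}\label{cheap}
\partial_tu=\Delta u+\Lambda(u^2),\qquad \Lambda=\sqrt{-\Delta}.
\end{equation}
So a statement that is false for \eqref{cheap} cannot be proved for the
Navier-Stokes equation by these estimates alone.

The main theorem of \cite{MS} takes a Schwartz function $w$ whose Fourier
transform is non-negative, suitably normalized, and supported in two specified
balls. It says that for $A>2^{13/3}$, a mild solution of \eqref{cheap} with
data $Aw$ and non-negative Fourier transform lies in no Besov or
Triebel-Lizorkin space at time $\frac13\log2$. Gallagher and Paicu \cite{GP}
carried this over to divergence free systems. It was developed further by
Lemari\'e-Rieusset \cite{LR}, and by Dascaliuc, Pham, Thomann and Waymire
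\cite{DPT,DPTW}, who use branching processes. These blow up results all rest on
positivity of the Fourier transform. By other means, blow up has been obtained
for complex solutions of the Navier-Stokes equation \cite{LS}, for an averaged
equation obeying the energy identity \cite{T}, and, in recent preprints, for
the true equation with a smooth force \cite{O,LeR}.

In the opposite direction, Escauriaza, Seregin and \v Sver\'ak \cite{ESS}
proved that a solution of the three dimensional Navier-Stokes equation that
stays bounded in $L_3$ is regular, and Seregin \cite{Se} showed that the $L_3$
norm tends to infinity at a singular time. The proofs in \cite{KK,GKP} of the
first result stay largely within the semigroup method, but they end with an
appeal to backward uniqueness. The examples above do not tell us whether some
such further ingredient is necessary, since, as far as we know, none of them is
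shown to have a bounded $L_3$ norm. We will see that it is.

Write $\ip fg=\int fg$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and
$|f|_s=\|\Lambda^sf\|_{L_2}$ for the norm of $\dot H^s$. Let $H^\infty$ denote
the real valued functions that lie in every $H^k$. For $u_0\in H^\infty$ the
usual contraction argument in $H^k$, $k>n/2$, gives a unique mild solution
$u\in C^\infty([0,T^*),H^\infty)$ of \eqref{cheap} on a maximal interval. The
time $T^*$ is lower semicontinuous, and $u(t)$ is continuous, as a function of
$u_0\in H^k$. The product estimate in $H^k$ gives
\begin{equation}\label{tame}
\frac d{dt}\|u\|_{H^k}^2\le\tfrac12\|u^2\|_{H^k}^2
\le C\|u\|_{L_\infty}^2\|u\|_{H^k}^2 .
\end{equation}
We say that $u$ {\em blows up} if $T^*<\infty$. In that case
$\int_0^{T^*}\|u\|_{L_\infty}^2\,dt=\infty$, by \eqref{tame}.

\begin{thm}\label{profile}
Let $n\ge1$, let $w\in H^\infty(\R^n)$ be non-zero, and let $u_0=Aw$.
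\begin{enumerate}
\item[(a)] If $\int w^3\ge0$, then $u$ blows up for all sufficiently large $A$.
If moreover $w\in\dot H^{-1/2}$, then $T^*\to0$ as $A\to\infty$.
\item[(b)] If $w\le0$, then $T^*=\infty$ for every $A>0$.
\end{enumerate}
\end{thm}

If $\hat w\ge0$, then $\int w^3=(2\pi)^{-2n}(\hat w*\hat w*\hat w)(0)\ge0$. So
part (a) covers all such $w$, including those of \cite{MS}. In fact it applies
to at least one of $w$ and $-w$, whatever $w$ may be. Part (b) shows that some
condition on $w$ is needed. The stronger conclusion of \cite{MS}, that every
Besov norm becomes infinite, is not asserted here. Theorem~\ref{bounded} below
shows that at a general blow up time many of these norms stay bounded.

In three dimensions we can say much more. Put
\[
E(u)=\tfrac12|u|_{1/2}^2-\tfrac13\int u^3,\qquad
Q_\lambda(x)=\frac{2\lambda}{\lambda^2+|x|^2},\qquad Q=Q_1 .
\]
On $\R^3$ we have $\Lambda Q_\lambda=Q_\lambda^2$, so $Q_\lambda$ is a
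stationary solution of \eqref{cheap}, and
\[
|Q_\lambda|_{1/2}^2=\|Q_\lambda\|_{L_3}^3=6E(Q_\lambda)=2\pi^2 .
\]
(Up to a constant, $\hat Q$ is the Bessel majorizing kernel used in
\cite{LJS,DPT} for comparisons on the Fourier side.)

\begin{thm}\label{threshold}
Let $u_0\in H^\infty(\R^3)$.
\begin{enumerate}
\item[(a)] If $u$ blows up, then
$\liminf_{t\to T^*}\|u(t)\|_{L_3}\ge\|Q\|_{L_3}$.
\item[(b)] If $E(u_0)<E(Q)$, then $u$ blows up if and only if
$|u_0|_{1/2}>|Q|_{1/2}$.
\end{enumerate}
\end{thm}

Our main result is that blow up does occur just above this level.

\begin{thm}\label{bounded}
Let $\chi\in C_c^\infty(\R^3)$ be radial, with $0\le\chi\le1$ and $\chi=1$ near
the origin. There is a constant $C$ such that for each sufficiently small
$\delta>0$ there is a number $b$, $|b|\le C\delta$, with the following
property. The solution with initial data
\[
u_0=\chi\cdot\bigl((1+b)Q_{\delta^4}-\delta\bigr)
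\]
blows up at a time $T^*\le1$, and for some $C^1$ function $\lambda(t)>0$,
\[
\|u(t)-Q_{\lambda(t)}\|_{H^{1/2}}\le C\delta\qquad(0\le t<T^*).
\]
As $t\to T^*$, we have $\lambda(t)=o(\sqrt{T^*-t})$ and
$\sqrt{T^*-t}\,\|u(t)\|_{L_\infty}\to\infty$.
\end{thm}

\begin{cor}\label{exact}
There are solutions of \eqref{cheap} on $\R^3$, with data in $C_c^\infty$, that
blow up while remaining bounded in $H^{1/2}$, and hence in $L_2\cap L_3$. Over
all solutions that blow up, with data in $C_c^\infty$ or in $H^\infty$,
\[
\inf_u\,\sup_{t<T^*}\|u(t)\|_{L_3}=(2\pi^2)^{1/3},\qquad
\inf_u\,\sup_{t<T^*}|u(t)|_{1/2}=(2\pi^2)^{1/2}.
\]
\end{cor}

Incompressibility does not prevent this phenomenon. For $\omega=\xi/|\xi|$, the
vector $p=e_1-\omega_1\omega+i\,\omega\times e_2$ satisfies $|p|\ge1$,
$\xi\cdot p=0$ and $p(-\xi)=\overline{p(\xi)}$. Let $R$ be the multiplier with
symbol $p/|p|$. Then $R^*R=I$, and $U=Ru$ is a real, divergence free solution
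of $\partial_tU=\Delta U+\Lambda R\bigl((R^*U)^2\bigr)$. Since $R$ and $R^*$
are bounded on $L_3$ and on every $\dot H^s$, this system also blows up with
bounded critical norms. Like \eqref{cheap}, it has no energy identity.

The proofs borrow from the theory of focusing semilinear equations.
Lemma~\ref{concave} is a version of Levine's concavity method \cite{Le}, run in
a negative Sobolev norm, as is customary for the Cahn-Hilliard equation.
Theorem~\ref{threshold}(b) follows the pattern of \cite{PS,KM,GR}. The closest
relative of Theorem~\ref{bounded} is the type~II blow up for
$\partial_tu=\Delta u+u^3$ on $\R^4$, predicted in \cite{FHV} and constructed
by Schweyer \cite{Sc}. Modulation, and shooting in the unstable direction, are
standard in that subject \cite{Sc,CMR}. Our argument differs in that it builds
no approximate solution, and gets the finiteness of $T^*$ from the single
identity \eqref{Jprime}. The price is that we do not find the exact blow up
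rate.

Everything depends on the following observation, which we have not seen used
for \eqref{cheap}: the equation is the gradient flow of $E$ in $\dot H^{-1/2}$.
Indeed, let
\[
F=u^2-\Lambda u,\qquad D=|F|_{1/2}.
\]
Then $\partial_tu=\Lambda F$, and hence
\begin{equation}\label{grad}
\frac d{dt}E(u)=-D^2,\qquad |\partial_tu|_{-1/2}=D .
\end{equation}
Exactly when $n=3$, the functional $E$ is invariant under the Navier-Stokes
scaling.

\begin{lem}\label{concave}
Let $n\ge1$ and $E_0\ge0$. Suppose that $E(u_0)<E_0$, and that
$|u(t)|_{1/2}^2\ge6E_0$ for all $t<T^*$. Then $u$ blows up. If
$u_0\in\dot H^{-1/2}$, then $T^*\le|u_0|_{-1/2}^2/(E_0-E(u_0))$.
\end{lem}

\begin{proof}
Put $e(t)=E_0-E(u(t))$ and $X=|u|_{1/2}^2$. Then $e\ge e(0)>0$, $e'=D^2$, and
\[
\ip Fu=3e+\tfrac12(X-6E_0).
\]
As $u_0$ need not lie in $\dot H^{-1/2}$, we remove its low frequencies. Let
$\hat f=\hat u_0I_{\{|\xi|\le\rho\}}$, $M=\|f\|_{L_\infty}$, and
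$y=|u-f|_{-1/2}^2$. The hypotheses force $u_0\ne0$, so $y(0)>0$ for small
$\rho$. By \eqref{grad},
\[
y'=2\ip F{u-f}\le2Dy^{1/2}.
\]
Fix $0<\theta\le\frac12$ with $6\theta E_0\le e(0)/8$, so that
$\frac12(X-6E_0)-\theta X\ge-e(0)/8$. Since
$|u|_0^2\le2|f|_0^2+2y^{1/2}(X^{1/2}+|f|_{1/2})$, we have
\[
|\ip Ff|\le X^{1/2}|f|_{1/2}+M|u|_0^2
\le\theta X+C_\theta\bigl(|f|_{1/2}^2+M|f|_0^2\bigr)+C_\theta M^2y .
\]
As $\rho\to0$ the middle term tends to zero, and so does
$M^2y(0)\le C\rho^{n-1}|f|_0^2|u_0|_0^2$. Choose $\rho$ so that the middle term
is at most $e(0)/8$, and so that the inequality $C_\theta M^2y<e/4$ holds at
$t=0$. As long as this inequality holds, $y'\ge5e$, and therefore
\[
e'=D^2\ge\frac{(y')^2}{4y}\ge\frac54\,\frac{ey'}y .
\]
Thus $y$ and $ey^{-5/4}$ are non-decreasing, and so is $e/y$. Hence the
inequality persists on $[0,T^*)$, and there
$y'\ge5e(0)(y/y(0))^{5/4}$. This gives $T^*\le4y(0)/(5e(0))$. Finally,
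$y(0)\le|u_0|_{-1/2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
(a) Fix $k>n/2+4$ and $K\ge2|w|_{1/2}^2/|w^2|_{1/2}^2$. The function
$U(s)=A^{-1}u(A^{-2}s)$ satisfies
\[
\partial_sU=A^{-2}\Delta U+A^{-1}\Lambda(U^2),\qquad U(0)=w .
\]
As long as $s\le K$ and $\|U\|_{L_\infty}\le2\|w\|_{L_\infty}$, \eqref{tame}
gives $\|U\|_{H^k}\le C_K$, and then the equation gives
$\|U-w\|_{H^{k-2}}\le C_K/A$. So for large $A$ the function $U$ exists, and
obeys these bounds, on all of $[0,K]$. Consequently, for
$0\le t\le t_1=KA^{-2}$,
\[
D=A^2|U^2-A^{-1}\Lambda U|_{1/2}=A^2\bigl(|w^2|_{1/2}+O_K(A^{-1})\bigr).
\]
Since $\int w^3\ge0$, it follows from \eqref{grad} that for large $A$
\[
E(u(t_1))\le A^2\bigl(\tfrac12|w|_{1/2}^2-K|w^2|_{1/2}^2+O_K(A^{-1})\bigr)
\le-\tfrac12KA^2|w^2|_{1/2}^2 .
\]
Now apply Lemma~\ref{concave}, with $E_0=0$, starting from time $t_1$. If
$w\in\dot H^{-1/2}$, then $|u(t_1)|_{-1/2}\le A|w|_{-1/2}+O_K(1)$ by
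\eqref{grad}. Hence $\limsup_{A\to\infty}T^*\le C/K$, with $C$ depending only
on $w$, and $K$ may be taken as large as we please.

(b) For $f,g\in H^1$ we have, with $c_n>0$,
\[
\ip f{\Lambda g}
=c_n\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{n+1}}\,dx\,dy .
\]
Write $u=u_+-u_-$. The formula shows that $\ip{u_+}{\Lambda(u_-^2)}\le0$, so
\[
\tfrac12\frac d{dt}|u_+|_0^2\le-|u_+|_1^2+|u_+|_1\|u\|_{L_\infty}|u_+|_0
\le\tfrac14\|u\|_{L_\infty}^2|u_+|_0^2 .
\]
By Gronwall's inequality $u_+=0$. Then $v=-u\ge0$ solves
$\partial_tv=\Delta v-\Lambda(v^2)$, and the formula gives
$\ip{v^{q-1}}{\Lambda(v^2)}\ge0$ for every integer $q\ge2$. So each
$\|v\|_{L_q}$ is non-increasing. Hence
$\|u(t)\|_{L_\infty}\le\|u_0\|_{L_\infty}$, and $T^*=\infty$.
\end{proof}

From now on $n=3$. We need two sharp inequalities, for both of which $Q$ is an
extremal. The first is Lieb's Sobolev inequality \cite{Li}. The second is the
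Gagliardo-Nirenberg inequality of Del Pino and Dolbeault \cite{DD}, in
dimension $3$ with their exponent $p=2$. (The link between the two kinds of
inequality is explored in \cite{CCL}.) As $|Q|_1=\|Q\|_{L_4}^2$, they read
\begin{equation}\label{sharp}
\frac{\|f\|_{L_3}}{\|Q\|_{L_3}}\le\frac{|f|_{1/2}}{|Q|_{1/2}},
\qquad\qquad
\|f\|_{L_4}^2\le\frac{\|f\|_{L_3}}{\|Q\|_{L_3}}\,|f|_1 .
\end{equation}
The first inequality implies, by duality, that $L_{3/2}\subset\dot H^{-1/2}$.
It also implies that
\begin{equation}\label{barrier}
E(f)<E(Q)\quad\Longrightarrow\quad|f|_{1/2}\ne|Q|_{1/2}.
\end{equation}
We will also use the familiar criterion
\begin{equation}\label{serrin}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}|u|_1^4\,dt=\infty .
\end{equation}
To see this, note that
$|u^2|_1\le2\|u\|_{L_6}\|\nabla u\|_{L_3}\le C|u|_1^{3/2}|u|_2^{1/2}$, so that
$\frac d{dt}|u|_1^2+|u|_2^2\le C|u|_1^6$. If the integral were finite, then
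$|u|_1$ would be bounded and $|u|_2^2$ integrable. Then
$\|u\|_{L_\infty}^2\le C|u|_1|u|_2$ would be integrable too.

\begin{proof}[Proof of Theorem~\ref{threshold}]
(a) Suppose that $T^*<\infty$, and that
$\|u(t_j)\|_{L_3}\le(1-2\theta)\|Q\|_{L_3}$ for some $0<\theta<\frac12$ and
some $t_j\to T^*$. Then $E(u(t_j))$ is bounded below, so
$\int_0^{T^*}D^2\,dt<\infty$.

Consider any time at which $\|u\|_{L_3}\le(1-\theta)\|Q\|_{L_3}$. Since
$E(u)\le E(u_0)$, we have $|u|_{1/2}\le C$, and so
$|F|_{-1/2}\le|u|_{1/2}+C\|u\|_{L_3}^2\le C$. By \eqref{sharp},
$|F|_0\ge|u|_1-\|u\|_{L_4}^2\ge\theta|u|_1$. Therefore
\begin{equation}\label{below}
|u|_1^2\le\theta^{-2}|F|_{-1/2}|F|_{1/2}\le CD .
\end{equation}
Also $\bigl|\,u|u|\,\bigr|_{1/2}\le C\|\nabla(u|u|)\|_{L_{3/2}}\le C|u|_1^2$,
whence
\[
\Bigl|\frac d{dt}\int|u|^3\Bigr|=3\bigl|\ip{u|u|}{\partial_tu}\bigr|
\le CD|u|_1^2\le CD^2 .
\]
If $j$ is large, then $\int_{t_j}^{T^*}D^2\,dt$ is too small for $\|u\|_{L_3}$
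to climb to $(1-\theta)\|Q\|_{L_3}$ after time $t_j$. So \eqref{below} holds on
all of $[t_j,T^*)$, which contradicts \eqref{serrin}.

(b) By \eqref{grad} and \eqref{barrier}, $|u(t)|_{1/2}-|Q|_{1/2}$ never
vanishes. If it is positive, apply Lemma~\ref{concave} with $E_0=E(Q)$. If it
is negative, then \eqref{sharp} gives $\|u\|_{L_3}^3\le|u|_{1/2}^2$. Hence
\[
\|u\|_{L_3}^3\le6E(u)\le6E(u_0)<\|Q\|_{L_3}^3,
\]
and $T^*=\infty$ by part (a).
\end{proof}

For Theorem~\ref{bounded} we linearize about $Q_\lambda$. Let
\[
L_\lambda=\Lambda-2Q_\lambda,\qquad
Z_\lambda=\partial_\lambda Q_\lambda
=\frac{2(|x|^2-\lambda^2)}{(\lambda^2+|x|^2)^2}.
\]
If $u=Q_\lambda+\eps$, then
\begin{equation}\label{expand}
F=-L_\lambda\eps+\eps^2,\qquad
E(u)-E(Q)=\tfrac12\ip{L_\lambda\eps}\eps-\tfrac13\int\eps^3 .
\end{equation}
Differentiating $\Lambda Q_\lambda=Q_\lambda^2$ in $\lambda$, and using
$\lambda Q_\lambda^2=Q_\lambda-\lambda Z_\lambda$, we find that
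\begin{equation}\label{algebra}
L_\lambda Z_\lambda=0,\qquad L_\lambda Q_\lambda=-Q_\lambda^2,\qquad
L_\lambda(Q_\lambda^2)=-\lambda^{-1}Q_\lambda^2 .
\end{equation}
We have $\hat Q_\lambda=4\pi^2\lambda|\xi|^{-1}e^{-\lambda|\xi|}$. From this,
\begin{equation}\label{overlap}
|Q_\lambda|_0^2=4\pi^2\lambda,\qquad
\ip{Q_\lambda}{\Lambda Q_\mu}=\frac{8\pi^2\lambda\mu}{(\lambda+\mu)^2},\qquad
\ip{Q_\lambda}{\Lambda Z_\lambda}=0 .
\end{equation}
By scaling, $|Q_\lambda|_s=\lambda^{1/2-s}|Q|_s$ and
$|Z_\lambda|_s=\lambda^{-1/2-s}|Z_1|_s$.

\begin{lem}\label{coercive}
Let $f\in H^\infty$ be radial, with $\ip f{\Lambda Z_\lambda}=0$. Then
$|f|_1\le C|L_\lambda f|_0$, where $C$ is an absolute constant. If also
$\ip f{\Lambda Q_\lambda}=0$, then
$\ip{L_\lambda f}f\ge\frac13|f|_{1/2}^2$.
\end{lem}

\begin{proof}
By scaling we may take $\lambda=1$. Stereographic projection turns the problem
$\Lambda f=\nu Qf$ in $\dot H^{1/2}$ into the spherical harmonic decomposition
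on $S^3$; see \cite{CFW}. The eigenfunctions are complete, and the eigenvalues
are $\nu=1,2,3,\dots$. The first eigenspace is spanned by $Q$, and the second
by $Z_1$ and the three derivatives $\partial_jQ$. So if $f\in\dot H^{1/2}$ is
radial and orthogonal in $\dot H^{1/2}$ to $Q$ and $Z_1$, then
$\int Qf^2\le\frac13|f|_{1/2}^2$. This proves the second assertion, for all
such $f$.

If the first assertion fails, there are radial $f_j$ with
$\ip{f_j}{\Lambda Z_1}=0$, $|f_j|_1=1$ and $|L_1f_j|_0\to0$. We may suppose
that $f_j\to f$ weakly in $\dot H^1$. Multiplication by $Q\in L_3$ is compact
from $\dot H^1$ to $L_2$, so $\Lambda f_j\to2Qf$ in $L_2$. Thus $|f|_1=1$ and
$L_1f=0$. Now $\Lambda f=2Qf\in L_{3/2}$, so $f\in\dot H^{1/2}$. Moreover
$\ip f{\Lambda Z_1}=0$ and $\ip f{\Lambda Q}=-\ip f{L_1Q}=0$. By the previous
paragraph $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
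The solutions below are radial, by uniqueness. The positive constants $c$ and
$C$ depend only on $\chi$.

\smallskip
{\em Step 1: the choice of $b$.} Let $\mu=\delta^4$. For $|b|\le1$ we have
\[
u_0=(1+b)Q_\mu+r,\qquad r=-\delta\chi-(1+b)(1-\chi)Q_\mu,
\]
and $\|r\|_{H^1}\le C\delta$. By \eqref{expand} and \eqref{algebra},
\begin{align*}
E(u_0)-E(Q)&=-\pi^2b^2+O(|b|\delta+\delta^2+|b|^3),\\
|u_0|_{1/2}-|Q|_{1/2}&=b\,|Q|_{1/2}+O(\delta).
\end{align*}
Fix $K$ so large that, for $b=\pm K\delta$ and all small $\delta$, the first
difference is negative and the second has the sign of $b$.

Let $B_\pm$ be the set of $b\in[-K\delta,K\delta]$ for which there is a time
$t<T^*$ with
\[
E(u(t))<E(Q)\quad\text{and}\quad\pm(|u(t)|_{1/2}-|Q|_{1/2})>0 .
\]
These two sets are relatively open, by continuous dependence, and
$\pm K\delta\in B_\pm$. They are disjoint, by \eqref{grad} and \eqref{barrier}.
So some $b\in[-K\delta,K\delta]$ lies in neither, and we fix such a $b$. By
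\eqref{barrier}, $E(u(t))\ge E(Q)$ for all $t<T^*$. Hence
\begin{equation}\label{budget}
0\le E(u(t))-E(Q)\le C\delta^2,\qquad\int_0^{T^*}D^2\,dt\le C\delta^2 .
\end{equation}

\smallskip
{\em Step 2: the scale $\lambda(t)$.} Let $\eta>0$ be a small constant,
independent of $\delta$. Let $[0,t_1)\subset[0,T^*)$ be the largest interval on
which $\inf_\lambda|u(t)-Q_\lambda|_{1/2}<\eta$. It is non-empty, because
$|u_0-Q_\mu|_{1/2}\le C\delta$. Minimizing this distance is the same as
maximizing
\[
h(\sigma)=\ip{u(t)}{\Lambda Q_{e^\sigma}} .
\]
Suppose that $|u(t)-Q_{e^\tau}|_{1/2}<\eta$. The norms
$|\partial_\sigma^jQ_{e^\sigma}|_{1/2}$ do not depend on $\sigma$. So by
\eqref{overlap}, $h$ differs from $2\pi^2\cosh^{-2}((\sigma-\tau)/2)$ by
$O(\eta)$ in $C^2(\R)$. Therefore $h$ attains its maximum at a unique point
$\log\lambda(t)$, this point is within $\log2$ of $\tau$, and $h''\le-1$ there.
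In particular $\lambda(0)\le2\delta^4$. By the implicit function theorem,
$\lambda$ is $C^1$ on $[0,t_1)$.

Put $\eps=u-Q_\lambda$, so that $|\eps|_{1/2}<\eta$ and
$|\eps(0)|_{1/2}\le C\delta$. The equation $h'=0$ says that
$\ip u{\Lambda Z_\lambda}=\ip\eps{\Lambda Z_\lambda}=0$. Write
\[
\eps=aQ_\lambda+g,\qquad\ip g{\Lambda Q_\lambda}=\ip g{\Lambda Z_\lambda}=0 .
\]
Then $2\pi^2(1+a)=\ip u{\Lambda Q_\lambda}=\max h$. Differentiating this, and
the equation $h'=0$, in time gives
\[
2\pi^2a'=\ip{\partial_tu}{\Lambda Q_\lambda},\qquad
h''\,\lambda'=-\lambda^2\ip{\partial_tu}{\Lambda Z_\lambda}.
\]
Now $|Q_\lambda|_{3/2}=C\lambda^{-1}$ and $|Z_\lambda|_{3/2}=C\lambda^{-2}$, so
by \eqref{grad},
\begin{equation}\label{speeds}
|a'|\le CD/\lambda,\qquad|\lambda'|\le CD .
\end{equation}

\smallskip
{\em Step 3: $u$ stays close to $Q_\lambda$.} By \eqref{expand},
\eqref{algebra}, \eqref{budget} and Lemma~\ref{coercive},
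\[
\tfrac16|g|_{1/2}^2-\pi^2a^2\le C\delta^2+C|\eps|_{1/2}^3 .
\]
As $\eta$ is small, this yields
\begin{equation}\label{cone}
|\eps|_{1/2}\le C(|a|+\delta).
\end{equation}
By \eqref{expand} and \eqref{algebra} again,
\[
\ip F{Q_\lambda^2}=2\pi^2a/\lambda+\ip{\eps^2}{Q_\lambda^2}.
\]
The left side is at most $D|Q|_{1/2}$ in absolute value, since
$Q_\lambda^2=\Lambda Q_\lambda$. The last term is at most
$\|\eps\|_{L_3}^2\|Q_\lambda\|_{L_6}^2\le C\eta|\eps|_{1/2}/\lambda$. At any
time at which $|a|\ge\delta$, this is at most $C\eta|a|/\lambda$ by
\eqref{cone}, and it can be absorbed if $\eta$ is small. At such times,
therefore, $|a|\le C\lambda D$, and \eqref{speeds} gives
\[
|(a^2)'|\le CD^2 .
\]
Since $|a(0)|\le C\delta$, \eqref{budget} now shows that $|a|\le C\delta$ on
$[0,t_1)$. Thus
\begin{equation}\label{trapped}
|\eps|_{1/2}\le C\delta .
\end{equation}
For small $\delta$ this is less than $\eta/2$, and so $t_1=T^*$.

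\smallskip
{\em Step 4: two more bounds for $\eps$.} By \eqref{expand} and
\eqref{trapped},
\[
|F|_{-1/2}\le|\eps|_{1/2}+C\|2Q_\lambda\eps+\eps^2\|_{L_{3/2}}\le C\delta,
\]
so that $|F|_0^2\le C\delta D$. Lemma~\ref{coercive} gives
\[
|\eps|_1\le C|F|_0+C\|\eps\|_{L_3}\|\eps\|_{L_6}
\le C|F|_0+C\delta|\eps|_1 .
\]
Hence
\begin{equation}\label{H1}
|\eps|_1^2\le C\delta D .
\end{equation}
Now let $t<T^*$ and $t\le1$. By \eqref{grad}, \eqref{budget} and
\eqref{speeds},
\begin{equation}\label{drift}
|u(t)-u_0|_{-1/2}\le C\delta,\qquad\lambda(t)\le C\delta .
\end{equation}
By \eqref{overlap},
\begin{equation}\label{data}
|u_0+\delta\chi|_0\le2|Q_\mu|_0\le C\delta^2 .
\end{equation}
Restrict the identity
\begin{equation}\label{split}
\eps(t)+Q_{\lambda(t)}=(u(t)-u_0)+u_0
\end{equation}
to the frequencies $|\xi|\le1$. There $Q_\lambda$ has $L_2$ norm at most
$C\lambda$, so $\eps(t)$ has $L_2$ norm at most $C\delta$. The frequencies
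$|\xi|>1$ are controlled by \eqref{trapped}. Thus
\begin{equation}\label{L2}
|\eps(t)|_0\le C\delta .
\end{equation}

\smallskip
{\em Step 5: $T^*\le1$.} Suppose instead that $T^*>1$. For $\lambda\ge0$ define
$\Psi_\lambda$ by
\[
\hat\Psi_\lambda=4\pi^2|\xi|^{-2}(1-\lambda|\xi|)e^{-\lambda|\xi|},
\]
so that $\Lambda\Psi_\lambda=Z_\lambda$, where $Z_0=2|x|^{-2}$. The function
$\Phi_\lambda=\partial_\lambda\Psi_\lambda$ has Fourier transform
$4\pi^2|\xi|^{-1}(\lambda|\xi|-2)e^{-\lambda|\xi|}$, which is bounded in
absolute value by $8\pi^2|\xi|^{-1}$. Plancherel's theorem and scaling give
\begin{gather}
\ip{Q_\lambda}{\Phi_\lambda}=-6\pi^2,\qquad
|\ip\eps{\Phi_\lambda}|\le C\int\frac{|\hat\eps|}{|\xi|}\,d\xi
\le C(|\eps|_0+|\eps|_1),\label{Phi}\\
|\Psi_\lambda-\Psi_0|_0\le C\lambda^{1/2},\qquad
|\ip{Q_\lambda}{\Psi_\lambda-\Psi_0}|\le C\lambda .\label{Psi}
\end{gather}
For $0\le t\le1$ let
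\[
J(t)=\ip{u(t)}{\Theta(t)},\qquad
\Theta(t)=\Psi_{\lambda(t)}-e^{(1-t)\Delta}\Psi_0 .
\]
The singularities $|\xi|^{-2}$ at the origin cancel in $\hat\Theta$, and
$\Theta\in C([0,1],L_2)\cap C^1([0,1],H^{-2})$. So $J$ is $C^1$. Put
$V=e^{(1-t)\Delta}Z_0$, which is positive. Then $\Lambda\Theta=Z_\lambda-V$ and
$\partial_t\Theta=\lambda'\Phi_\lambda-\Lambda V$. Therefore, for $t<1$,
\[
J'=\ip F{Z_\lambda}-\ip{u^2-\Lambda u}V-\ip u{\Lambda V}
+\lambda'\ip u{\Phi_\lambda}.
\]
The two terms containing $\Lambda$ cancel, and
$\ip F{Z_\lambda}=\ip{\eps^2}{Z_\lambda}$ because $L_\lambda Z_\lambda=0$. We
arrive at the identity
\begin{equation}\label{Jprime}
J'=\ip{\eps^2}{Z_\lambda}-\ip{u^2}V-6\pi^2\lambda'
+\lambda'\ip\eps{\Phi_\lambda}.
\end{equation}
The second term on the right is non-positive. Since
$|Z_\lambda|\le2|x|^{-2}$, Hardy's inequality bounds the first by
$8|\eps|_1^2$. Using \eqref{speeds}, \eqref{H1}, \eqref{L2} and \eqref{Phi}, we
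obtain
\[
J'\le-6\pi^2\lambda'+C(\delta^2+D^2).
\]
Integrate, and recall \eqref{budget} and $\lambda(0)\le2\delta^4$, to get
\[
J(1)\le J(0)+C\delta^2 .
\]

Let $G_s$ be the heat kernel. Then
$(1-e^\Delta)\Psi_0=4\pi^2\int_0^1G_s\,ds$, which is a positive function in
$L_2$. By \eqref{Psi}, it differs from $\Theta(0)$ by $O(\delta^2)$ in $L_2$.
So \eqref{data} gives
\[
J(0)=-4\pi^2\delta\int_0^1\ip\chi{G_s}\,ds+O(\delta^2),
\]
and hence $J(1)\le-c\delta$ for small $\delta$. On the other hand, writing
$\ell=\lambda(1)$, we have from \eqref{L2} and \eqref{Psi} that
\[
|J(1)|=|\ip{Q_\ell+\eps(1)}{\Psi_\ell-\Psi_0}|
\le C\ell+C\delta\ell^{1/2}\le C\ell+C\delta^2 .
\]
Together with \eqref{drift}, this shows that $c\delta\le\ell\le C\delta$.

Finally, restrict \eqref{split}, at $t=1$, to the frequencies $|\xi|>1$, and
take the $\dot H^{-1/2}$ norm. By \eqref{trapped}, \eqref{drift} and
\eqref{data}, every term other than $Q_\ell$ has norm at most $C\delta$. Thus
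\[
c\,\delta^2\log(1/\delta)\le
8\pi^2\ell^2\int_1^\infty e^{-2\ell\rho}\,\frac{d\rho}\rho\le C\delta^2 ,
\]
which is false for small $\delta$. So $T^*\le1$, and \eqref{trapped} and
\eqref{L2} give the asserted bound in $H^{1/2}$.

\smallskip
{\em Step 6: the behavior near $T^*$.} By \eqref{budget} and \eqref{speeds},
$\lambda(t)$ has a limit as $t\to T^*$. If the limit were positive, then
$|Q_\lambda|_1$ would be bounded. As $|\eps|_1^4$ is integrable by \eqref{H1},
this would contradict \eqref{serrin}. So the limit is zero, and
\[
\lambda(t)\le C\sqrt{T^*-t}\,\Bigl(\int_t^{T^*}D^2\,ds\Bigr)^{1/2}
=o(\sqrt{T^*-t}).
\]
Since $2\pi^2(1+a)=\ip u{Q_\lambda^2}\le4\pi^2\lambda\|u\|_{L_\infty}$, we
conclude that $\sqrt{T^*-t}\,\|u(t)\|_{L_\infty}\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
The solutions of Theorem~\ref{bounded} are bounded in $H^{1/2}$, because
$\lambda(t)$ is bounded. They satisfy
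$\|u(t)\|_{L_3}\le\|Q\|_{L_3}+C\delta$ and
$|u(t)|_{1/2}\le|Q|_{1/2}+C\delta$, with $\delta$ arbitrarily small. The
matching lower bounds follow from Theorem~\ref{threshold}(a) and the first
inequality in \eqref{sharp}.
\end{proof}

\end{document}
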